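\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\numberwithin{equation}{section}

\begin{document}

\title[Morrey drift without maximal functions]{Non-local parabolic equations with Morrey drift: a proof without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Kinzebulatov's Sobolev regularity theorem for the fractional heat equation with critical time-inhomogeneous Morrey drift. The difficult part of that theorem is a parabolic inequality of Adams and Fefferman-Phong type. We derive it from the inequalities of H\"older and Minkowski by means of one explicit weight. No maximal function, covering lemma, dyadic decomposition, Muckenhoupt class or interpolation theorem is used.
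\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}
\label{eq0}
\lambda u+\partial_t u+(-\Delta)^{\frac{\alpha}{2}}u+b\cdot\nabla u=f \quad \text{on } \mathbb R^{d+1}, \qquad 1<\alpha<2, \quad d\geq 2,
\end{equation}
whose drift $b:\mathbb R^{d+1}\to\mathbb R^d$ may have singularities of critical order, such as $|x|^{1-\alpha}$ or $|t|^{-1+1/\alpha}$. Their size is measured by the Morrey norm
$$
\|v\|_{E_q}:=\sup_{\rho>0,\;(t,x)}\rho\biggl(\frac{1}{|C_\rho(t,x)|}\int_{C_\rho(t,x)}|v|^q\biggr)^{\frac1q}, \qquad C_\rho(t,x):=[t,t+\rho^\alpha]\times B_\rho(x).
$$

\noindent\textbf{Assumption on $b$:}
\begin{equation}
\label{morrey}
b=b_{\mathfrak s}+b_{\mathfrak b}, \qquad |b_{\mathfrak b}|\in L^\infty(\mathbb R^{d+1}), \qquad \||b_{\mathfrak s}|^{\frac{1}{\alpha-1}}\|_{E_q} \text{ is small}.
\end{equation}

Under this assumption, with $1<q<d+\alpha$, Kinzebulatov \cite[Theorem 1]{Ki} solved \eqref{eq0} in parabolic Bessel potential spaces, represented the solution by a geometric series, and proved that it is unique and is the limit of the solutions of regularized equations. We give a simpler proof of all assertions of that theorem (Theorem \ref{thm1} below). We also include the short deduction of its companion \cite[Theorem 2]{Ki} on the Feller evolution family (Theorem \ref{thm2}).

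Most of the work in \cite{Ki} goes into the Adams-Krylov inequality
\begin{equation}
\label{ak}
\bigl\||b|^{\frac1p}\bigl(\pm\partial_t+(-\Delta)^{\frac\alpha2}\bigr)^{-\frac{\alpha-1}{\alpha p}}\bigr\|_{L^p\to L^p}\leq C\,\||b|^{\frac1{\alpha-1}}\|_{E_q}^{\frac{\alpha-1}{p}}, \qquad 1<p<\infty.
\end{equation}
Its elliptic ancestors are due to Fefferman and Phong \cite{F} and to Adams \cite{A}. For recent applications of inequalities of this type see \cite{JKY,KY,Kr4}. The earlier proofs closest to our setting are of three kinds.

\smallskip

1)~Reduction to $A_1$ weights, introduced by Chiarenza and Frasca \cite{CF} and developed by Krylov \cite{Kr1,Kr2}. This is the route of \cite{Ki}. A Hedberg-type bound of the potential by two maximal functions, combined with duality, settles the case when suitable powers of $|b|$ are $A_1$ weights. The general case then needs the Coifman-Rochberg theorem and an estimate of the maximal operator in Morrey spaces. The kinetic version of \eqref{ak} in \cite{JKY} is also proved by maximal function arguments.

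2)~Krylov's shorter proof \cite{Kr3} of the Adams theorem. It rests on the Hardy-Littlewood maximal theorem and the Fefferman-Stein sharp function theorem.

3)~Two-weight theory, as in Sawyer-Wheeden \cite{SW} and P\'erez \cite{P}. It uses dyadic cubes, a stopping time construction and maximal theorems.

\smallskip

Our proof of \eqref{ak}, given in full in Section \ref{prop_sect}, needs none of these tools. We write the potential as an integral over $r>0$ of the averages $A_rf$ of $f$ on cylinders of radius $r$. Inside $A_r$ we apply H\"older's inequality with a weight $\Phi_r$ that records how much of $|b|$ has been met at scales below $r$. The integral over $r$ then turns into $\int\Phi_r^{-p}\,d\Phi_r\leq\frac1{p-1}$. The only geometric facts used are that the averages are symmetric and commute with each other.

Dividing by an accumulated mass is an idea borrowed from the Bellman function proof of the dyadic Carleson embedding theorem (Nazarov, Treil and Volberg \cite{NT,NTV}). It is also akin to Uchiyama's lemma, see \cite{FP}. Indeed, estimate \eqref{carleson} below is a Carleson embedding, and \eqref{moment} is a moment bound of John-Nirenberg type. Our contribution is the observation that the Morrey condition reduces \eqref{ak} to such an embedding by one pointwise inequality, and that commutativity gives the moment bound in two lines. We have not found this argument in the literature.

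The factorization of the Duhamel series through the operators $Q_p$, $R_p$ is that of \cite{Ki}. We shorten this part too. The product $Q_pR_p$ is linear in the drift, so the passage to the limit requires only convergence of the drifts in $L^1_{\loc}$, with no condition on the rate of mollification. The only quoted estimates in the proof of Theorem \ref{thm1} are the classical bounds \eqref{heat} on the heat kernel of $(-\Delta)^{\alpha/2}$.

\subsection*{Notations}

\begin{enumerate}[label=(\alph*)]

\item Function spaces are over $\mathbb R^{d+1}$ unless another domain is shown. We write $\langle g,h\rangle:=\int_{\mathbb R^{d+1}}gh$ and $p':=\frac{p}{p-1}$. The norm of $L^p$ is $\|\cdot\|_p$, and the operator norm on $L^p$ is $\|\cdot\|_{p\to p}$. Continuous functions vanishing at infinity form the space $C_\infty$. The gradient acts in $x$. For a vector field $a$ we put $a^{1/p}:=a|a|^{-1/p'}$, which is zero where $a=0$.

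\item For $z=(t,x)$ let $|z|_\alpha:=\max\{|t|^{1/\alpha},|x|\}$, and let $A_rf(z)$ be the mean of $f$ over $\{\zeta:|\zeta-z|_\alpha<r\}$. Since $A_r$ is the convolution with an even probability density, on non-negative functions we have
\begin{equation}
\label{A}
A_r1=1,\qquad \langle A_rg,h\rangle=\langle g,A_rh\rangle,\qquad A_rA_\rho=A_\rho A_r.
\end{equation}
We abbreviate $A_r(f^p)$ to $A_rf^p$. Put
$$
I_sf:=\int_0^\infty r^sA_rf\,\frac{dr}{r}.
$$
For $0<s<d+\alpha$, integration in $r$ shows that $I_s$ is the convolution with a constant multiple of $|z|_\alpha^{s-d-\alpha}$.

\item For $m>1$ we use the norm
$
[a]_m:=\sup_{r,z}r^{\alpha-1}\bigl(A_r|a|^m(z)\bigr)^{1/m}.
$
Up to a null set, the cylinder in (b) is a disjoint union of two cylinders $C_r$. Hence
\begin{equation}
\label{norms}
[a]_m\leq\||a|^{\frac1{\alpha-1}}\|_{E_q}^{\alpha-1}\qquad\text{for } m=\frac{q}{\alpha-1}.
\end{equation}

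\item Let $\lambda>0$ and $L:=\lambda+\partial_t+(-\Delta)^{\alpha/2}$. For $0<\gamma\leq1$,
$$
L^{-\gamma}f=k_\gamma\ast f,\qquad k_\gamma(t,x):=\mathbf 1_{t>0}\,\frac{t^{\gamma-1}e^{-\lambda t}}{\Gamma(\gamma)}H_t(x),
$$
where $H_t$ is the kernel of $e^{-t(-\Delta)^{\alpha/2}}$. We have $\|k_\gamma\|_1=\lambda^{-\gamma}$ and $k_\gamma\ast k_\delta=k_{\gamma+\delta}$. Moreover, with $C$ independent of $\lambda$ (see Appendix \ref{app}),
\begin{align}
&k_\gamma(z)\leq C|z|_\alpha^{\alpha\gamma-d-\alpha}, \label{k1}\\
&|\nabla k_\gamma|\leq Ck_{\gamma-\frac1\alpha}\quad\text{if }\gamma>\tfrac1\alpha, \label{k2}\\
&k_\gamma\in L^{p'}\quad\text{if }\gamma>\tfrac{d+\alpha}{\alpha p}. \label{k3}
\end{align}

\item For $|\gamma|<1$, the space $\mathbb W_\alpha^{2\gamma,p}:=L^{-\gamma}L^p$ carries the norm $\|L^\gamma\cdot\|_p$. For $\gamma<0$ it consists of distributions. On those that are bounded functions, $L^\gamma$ is still the convolution with $k_{-\gamma}$.

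\end{enumerate}

\section{Parabolic equation on $\mathbb R^{d+1}$}

Given $1<p<\infty$, put
$$
\theta:=\frac{\alpha-1}{\alpha p},\qquad \theta':=\frac{\alpha-1}{\alpha p'},\qquad \nu:=\frac1\alpha+\theta=1-\theta'.
$$
For a vector field $a$ define
$$
G_p(a):=a^{\frac1p}L^{-\theta},\qquad R_p(a):=a^{\frac1p}\cdot\nabla L^{-\nu},\qquad Q_p(a)g:=k_{\theta'}\ast\bigl(|a|^{\frac1{p'}}g\bigr).
$$
We omit the argument when $a=b$. The regularized drifts are
$$
b_n:=\omega_{\varepsilon_n}\ast(\mathbf 1_nb)\in C_c^\infty,
$$
where $\mathbf 1_n$ is the indicator of $\{|t|\leq n,\ |x|\leq n,\ |b(t,x)|\leq n\}$, $\omega_\varepsilon$ is the Friedrichs mollifier, and $\varepsilon_n\downarrow0$ is arbitrary. For $f_n\in L^\infty$, the approximating equation
\begin{equation}
\label{eq_n}
Lu_n+b_n\cdot\nabla u_n=f_n
\end{equation}
is understood, as usual, through Duhamel's formula: $|\nabla u_n|\in L^p_{\loc}$ and $u_n=k_1\ast(f_n-b_n\cdot\nabla u_n)$.

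\begin{theorem}
\label{thm1}
Let $q>\alpha-1$ and $1<p<\infty$. There are positive constants $c$ and $c'$, depending only on $d,\alpha,p,q$, such that the following holds whenever $b=b_{\mathfrak s}+b_{\mathfrak b}$ and $\lambda$ satisfy
$$
\||b_{\mathfrak s}|^{\frac1{\alpha-1}}\|_{E_q}<c,\qquad \lambda>c'\|b_{\mathfrak b}\|_\infty^{\frac{\alpha}{\alpha-1}}.
$$
\begin{enumerate}[label=(\roman*)]

\item The operators $R_p$, $Q_p$ are bounded on $L^p$, and $\|R_p\|_{p\to p}\|Q_p\|_{p\to p}<1$. If $f_n\in L^\infty$ and $f_n\to f$ in $\mathbb W_\alpha^{-2\theta',p}$, then each equation \eqref{eq_n} has exactly one solution $u_n$, and
\begin{equation}
\label{u_repr0}
u_n\to u:=L^{-\nu}(1+Q_pR_p)^{-1}L^{-\theta'}f\qquad\text{in }\mathbb W_\alpha^{2\nu,p}.
\end{equation}
For $p>d+1$ the function $u$ is bounded and continuous, and $u_n\to u$ uniformly on $\mathbb R^{d+1}$.

\smallskip

\item One also has
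\begin{equation}
\label{u_repr}
u=L^{-1}f-L^{-\nu}Q_p(1+R_pQ_p)^{-1}R_pL^{-\theta'}f.
\end{equation}

\item Take $p=2$, so that $\nu=\frac12+\frac1{2\alpha}$ and $\theta'=\frac12-\frac1{2\alpha}$, and let $f\in\mathbb W_\alpha^{-1+\frac1\alpha,2}$. Then $u$ is the only weak solution of \eqref{eq0}, that is, the only element of $\mathbb W_\alpha^{1+\frac1\alpha,2}$ such that
\begin{equation}
\label{weak}
\langle L^\nu u,L^\nu\eta\rangle+\langle R_2L^\nu u,Q_2^\ast L^\nu\eta\rangle=\langle L^{-\theta'}f,L^\nu\eta\rangle\qquad\text{for all }\eta\in C_c^\infty.
\end{equation}
If the hypotheses of {\rm(i)} also hold for another exponent $p$, then \eqref{u_repr0} with that exponent gives the same function $u$.
\end{enumerate}
\end{theorem}

The theorem rests on the following form of the Adams-Krylov inequality.

\begin{proposition}
\label{prop1}
Let $p,m\in(1,\infty)$ and $\beta,K>0$. Suppose that $V\geq0$ satisfies $(A_rV^m)^{1/m}\leq Kr^{-\beta}$ on $\mathbb R^{d+1}$ for all $r>0$. Then, for every measurable $f\geq0$,
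$$
\bigl\langle V,(I_{\beta/p}f)^p\bigr\rangle\leq CK\|f\|_p^p,
$$
where $C$ depends only on $p$, $m$ and $\beta$.
\end{proposition}

\begin{corollary}
\label{cor1}
Let $p,m\in(1,\infty)$. For a vector field $a=a_{\mathfrak s}+a_{\mathfrak b}$ put
$$
N(a):=[a_{\mathfrak s}]_m+\lambda^{-1+\frac1\alpha}\|a_{\mathfrak b}\|_\infty.
$$
There is a constant $C_0=C_0(d,\alpha,p,m)$ such that
$$
\|G_p(a)\|_{p\to p},\ \|R_p(a)\|_{p\to p}\leq C_0N(a)^{\frac1p},\qquad \|Q_p(a)\|_{p\to p}\leq C_0N(a)^{\frac1{p'}}.
$$
\end{corollary}

\begin{proof}
Let $k$ be $k_\theta$ or its reflection $k_\theta(-\,\cdot)$, and let $f\geq0$. By \eqref{k1}, $k\ast f\leq CI_{(\alpha-1)/p}f$. Apply Proposition \ref{prop1} with $V=|a_{\mathfrak s}|$ and $\beta=\alpha-1$, and use $\|k\|_1=\lambda^{-\theta}$ for the bounded part. This gives
$$
\bigl\langle|a|,(k\ast f)^p\bigr\rangle\leq CN(a)\|f\|_p^p.
$$
The case $k=k_\theta$ bounds $G_p(a)$ and, by \eqref{k2}, also $R_p(a)$. The reflected case, with $p'$ in place of $p$, bounds the adjoint of $Q_p(a)$.
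\end{proof}

Inequality \eqref{ak} follows from the last display and \eqref{norms} on taking $a_{\mathfrak b}=0$ and letting $\lambda\downarrow0$.

\begin{remark}
For $1<q<d+\alpha$ and rapidly decreasing $\varepsilon_n$, Theorem \ref{thm1} is \cite[Theorem 1]{Ki}. The notation there does not display the dependence of the threshold for $\lambda$ on $\|b_{\mathfrak b}\|_\infty$. This dependence cannot be avoided, since for constant $b$ the product $\|R_p\|_{p\to p}\|Q_p\|_{p\to p}$ is proportional to $|b|$.
\end{remark}

\begin{remark}
The values $\alpha-1<q\leq1$ come at no extra cost. They admit, for example, $|b(x)|=\varkappa|x_1|^{1-\alpha}$ with small $\varkappa>0$, for which $|b|^{1/(\alpha-1)}$ is not locally integrable.
\end{remark}

\section{Feller evolution family}

This section and Section \ref{thm2_sect} are not needed for Theorem \ref{thm1}. As in \cite{Ki}, we start from the classical theory for the smooth compactly supported drifts $b_n$. The Cauchy problem
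$$
(L+b_n\cdot\nabla)v_n=0\quad\text{for }t>r,\qquad v_n(r)=g,
$$
defines a Feller evolution family $U_n^{t,r}g:=v_n(t)$. This means a strongly continuous family of positivity preserving contractions of $C_\infty(\mathbb R^d)$ with $U_n^{t,s}U_n^{s,r}=U_n^{t,r}$ and $U_n^{r,r}=1$. For $g\in C_c^\infty(\mathbb R^d)$, the function $v_n$ has locally bounded gradient and satisfies Duhamel's formula.

Write $L^{-\gamma}\delta_rg\,(t,x):=\int_{\mathbb R^d}k_\gamma(t-r,x-y)g(y)\,dy$ and $S_p^rg:=\nabla L^{-1+\theta}\delta_rg$.

\begin{theorem}
\label{thm2}
Let $b$ and $\lambda$ be as in Theorem \ref{thm1} for some $p>d+1$.
\begin{enumerate}[label=(\roman*)]
\item The operators $U_n^{t,r}$ converge strongly in $C_\infty(\mathbb R^d)$, locally uniformly in $r\leq t$, to a Feller evolution family $U^{t,r}$.

\item For $g\in C_\infty(\mathbb R^d)\cap W^{1,p}(\mathbb R^d)$, the function $v(t):=U^{t,r}g$, $t>r$, is given by
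\begin{equation}
\label{v_repr}
v=L^{-1}\delta_rg-L^{-\nu}Q_p(1+R_pQ_p)^{-1}G_p\cdot S_p^rg,
\end{equation}
and $\|S_p^rg\|_p\leq C\|\nabla g\|_{L^p(\mathbb R^d)}$.

\item For such $g$, $\sup_{t\geq r,\,x}|v(t,x)|\leq C\|g\|_{W^{1,p}(\mathbb R^d)}$.
\end{enumerate}
\end{theorem}

\section{Proof of Proposition \ref{prop1}}
\label{prop_sect}

Dividing $V$ by $K$, we may take $K=1$. All integrands below are non-negative, so the order of integration is immaterial. Put
$$
\psi(\tau):=\tfrac12\bigl(\tau^{\frac12}+\tau^m\bigr),\qquad \psi_r:=\psi(r^\beta V),\qquad \Phi_r:=1+\int_0^rA_\rho\psi_\rho\,\frac{d\rho}{\rho}.
$$
By hypothesis $A_rV^m\leq r^{-\beta m}$, and so $A_rV^{1/2}\leq r^{-\beta/2}$ by H\"older's inequality. Therefore
\begin{equation}
\label{decay}
A_r\psi_\rho\leq(\rho/r)^{\frac\beta2}\qquad\text{for }0<\rho\leq r.
\end{equation}

Step 1. By \eqref{decay}, $A_\rho\psi_\rho\leq1$. Since the averages commute, for $\rho\leq r$ we obtain
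$$
A_r\bigl[(A_\rho\psi_\rho)^{p'}\bigr]\leq A_rA_\rho\psi_\rho=A_\rho A_r\psi_\rho\leq(\rho/r)^{\frac\beta2}.
$$
Minkowski's integral inequality now gives
\begin{equation}
\label{moment}
\bigl(A_r\Phi_r^{p'}\bigr)^{\frac1{p'}}\leq1+\int_0^r(\rho/r)^{\frac{\beta}{2p'}}\,\frac{d\rho}{\rho}=1+\frac{2p'}{\beta}=:\kappa.
\end{equation}
In particular, at almost every point the non-decreasing function $r\mapsto\Phi_r$ is finite. It is then absolutely continuous, with $r\partial_r\Phi_r=A_r\psi_r$.

\medskip

Step 2. Write $f=(f/\Phi_r)\Phi_r$. By H\"older's inequality and \eqref{moment}, $(A_rf)^p\leq\kappa^pA_r(f^p\Phi_r^{-p})$. Using the symmetry of $A_r$, we get
\begin{align}
\int_0^\infty\bigl\langle\psi_r,(A_rf)^p\bigr\rangle\frac{dr}{r}
&\leq\kappa^p\int_0^\infty\bigl\langle A_r\psi_r,\,f^p\Phi_r^{-p}\bigr\rangle\frac{dr}{r} \notag\\
&=\kappa^p\Bigl\langle f^p,\int_0^\infty\Phi_r^{-p}\,\partial_r\Phi_r\,dr\Bigr\rangle\leq\frac{\kappa^p}{p-1}\|f\|_p^p. \label{carleson}
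\end{align}

Step 3. At a point where $0<V<\infty$, H\"older's inequality for the measure $dr/r$ yields
\begin{equation}
\label{pointwise}
V(I_{\beta/p}f)^p=\biggl(\int_0^\infty(r^\beta V)^{\frac1p}A_rf\,\frac{dr}{r}\biggr)^p\leq J^{p-1}\int_0^\infty\psi_r\,(A_rf)^p\,\frac{dr}{r},
\end{equation}
where
$$
J:=\int_0^\infty\biggl(\frac{r^\beta V}{\psi(r^\beta V)}\biggr)^{\frac1{p-1}}\frac{dr}{r}=\frac1\beta\int_0^\infty\biggl(\frac{\tau}{\psi(\tau)}\biggr)^{\frac1{p-1}}\frac{d\tau}{\tau}.
$$
This number does not depend on the point. It is finite because $\tau/\psi(\tau)\leq2\min\{\tau^{1/2},\tau^{1-m}\}$ and $m>1$. Integrating \eqref{pointwise} and applying \eqref{carleson} proves the proposition with $C=J^{p-1}\kappa^p/(p-1)$. \hfill\qed

\section{Proof of Theorem \ref{thm1}}
\label{thm1_sect}

We first record that
\begin{equation}
\label{dense}
L^\gamma C_c^\infty\text{ is dense in }L^p,\qquad 0<\gamma<1.
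\end{equation}
Indeed, for $\eta\in C_c^\infty$ the function $L^\gamma\eta=k_{1-\gamma}\ast L\eta$ lies in $L^1\cap L^\infty$. If $h\in L^{p'}$ annihilates all such functions, then $h(-\,\cdot)\ast L^\gamma\eta=0$ by translation invariance. Convolving with $k_\gamma$ gives $h(-\,\cdot)\ast\eta=0$ for every $\eta$, so $h=0$.

Let $m:=\frac{q}{\alpha-1}>1$. For a vector field $a$ with $N(a)<\infty$ put $T(a):=Q_p(a)R_p(a)$, that is,
$$
T(a)w=k_{\theta'}\ast\bigl(a\cdot\nabla L^{-\nu}w\bigr),\qquad w\in L^p.
$$
By Corollary \ref{cor1}, this convolution converges absolutely almost everywhere. Thus $T(a)$ is linear in $a$.

\medskip

(\textit{i}) Step 1: uniform bounds. Take $c:=(4C_0^2)^{-\frac1{\alpha-1}}$ and $c':=(4C_0^2)^{\frac{\alpha}{\alpha-1}}$. Then $C_0^2N(b)\leq\frac12$ by \eqref{norms}. Split $b_n=\omega_{\varepsilon_n}\ast(\mathbf 1_nb_{\mathfrak s})+\omega_{\varepsilon_n}\ast(\mathbf 1_nb_{\mathfrak b})$. Since
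$$
A_r|\omega_{\varepsilon_n}\ast(\mathbf 1_nb_{\mathfrak s})|^m\leq\omega_{\varepsilon_n}\ast A_r|b_{\mathfrak s}|^m,
$$
we have $N(b_n)\leq N(b)$, and hence $N(b_n-b)\leq2N(b)$. By Corollary \ref{cor1}, for $a=b$ and for every $a=b_n$,
\begin{equation}
\label{half}
\|R_p(a)\|_{p\to p}\|Q_p(a)\|_{p\to p}\leq\tfrac12,\qquad\text{so}\qquad\|(1+T(a))^{-1}\|_{p\to p}\leq2.
\end{equation}

Step 2: the approximating equation. Let $u_n$ solve \eqref{eq_n}. Then $b_n\cdot\nabla u_n\in L^p$. Since $k_1=k_\nu\ast k_{\theta'}$, we have $u_n=L^{-\nu}w_n$ with $w_n:=L^{-\theta'}(f_n-b_n\cdot\nabla u_n)\in L^p$. Substituting the first formula into the second gives
\begin{equation}
\label{w_n}
(1+T(b_n))w_n=L^{-\theta'}f_n.
\end{equation}
Conversely, if $w_n\in L^p$ satisfies \eqref{w_n}, then $u_n:=L^{-\nu}w_n$ has gradient in $L^p$ by \eqref{k2}, and it satisfies Duhamel's formula. By \eqref{half}, equation \eqref{eq_n} therefore has exactly one solution.

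\medskip

Step 3: convergence. Clearly $b_n\to b$ in $L^1_{\loc}$. So, for $\eta\in C_c^\infty$,
$$
\|R_p(b_n-b)L^\nu\eta\|_p^p\leq\bigl\langle|b_n-b|,|\nabla\eta|^p\bigr\rangle\to0.
$$
The operators $R_p(b_n-b)$ and $Q_p(b_n-b)$ are bounded uniformly in $n$. In view of \eqref{dense},
$$
T(b_n)-T(b)=Q_p(b_n-b)R_p(b_n-b)\to0\qquad\text{strongly in }L^p.
$$
Let $w:=(1+T(b))^{-1}L^{-\theta'}f$, so that $u=L^{-\nu}w$. By \eqref{w_n} and \eqref{half},
$$
\|w_n-w\|_p\leq2\|L^{-\theta'}(f_n-f)\|_p+2\|(T(b_n)-T(b))w\|_p\to0.
$$
This is \eqref{u_repr0}. Finally, $p>d+1$ is equivalent to $\nu>\frac{d+\alpha}{\alpha p}$. In that case $k_\nu\in L^{p'}$ by \eqref{k3}, so $L^{-\nu}$ maps $L^p$ continuously into $C_\infty$. This gives the last claim of (\textit{i}).

\medskip

(\textit{ii}) Insert the identity $(1+Q_pR_p)^{-1}=1-Q_p(1+R_pQ_p)^{-1}R_p$ into \eqref{u_repr0}. It follows by comparing the two geometric series, which converge by \eqref{half}.

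\medskip

(\textit{iii}) For an arbitrary $u\in\mathbb W_\alpha^{2\nu,2}$, condition \eqref{weak} says that $(1+Q_2R_2)L^\nu u-L^{-\theta'}f$ is orthogonal to $L^\nu C_c^\infty$. By \eqref{dense}, this holds if and only if $(1+Q_2R_2)L^\nu u=L^{-\theta'}f$, that is, if and only if $u$ is the function in \eqref{u_repr0}. This proves both existence and uniqueness.

Lastly, expanding \eqref{u_repr0} gives $u=\sum_{j\geq0}u^{(j)}$ with $u^{(0)}=L^{-1}f$ and $u^{(j+1)}=-k_1\ast(b\cdot\nabla u^{(j)})$. These terms do not depend on $p$. \hfill\qed

\section{Proof of Theorem \ref{thm2}}
\label{thm2_sect}

Since $H_t$ is a probability density and $\theta p=1-\frac1\alpha<1$,
$$
\|S_p^rg\|_p^p\leq\Gamma(1-\theta)^{-p}\int_0^\infty t^{-\theta p}e^{-\lambda pt}dt\;\|\nabla g\|^p_{L^p(\mathbb R^d)}=C^p\|\nabla g\|^p_{L^p(\mathbb R^d)}.
$$
Let $g\in C_c^\infty(\mathbb R^d)$ and $v^0:=L^{-1}\delta_rg$, so that $\nabla v^0=L^{-\theta}S_p^rg$. The function $v_n-v^0$, extended by zero to $t\leq r$, solves \eqref{eq_n} with $f_n=-b_n\cdot\nabla v^0\in L^p\cap L^\infty$. By Step 2 of Section \ref{thm1_sect},
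\begin{equation}
\label{v_n}
v_n=v^0-L^{-\nu}(1+T(b_n))^{-1}Q_p(b_n)G_p(b_n)\cdot S_p^rg.
\end{equation}

The operator $Q_p(a)G_p(a)=k_{\theta'}\ast(a\cdot L^{-\theta}\,\cdot\,)$ is linear in $a$. The argument of Step 3, with $\theta$ in place of $\nu$, shows that $Q_p(b_n)G_p(b_n)\to Q_pG_p$ strongly. By Step 3 and \eqref{half}, also $(1+T(b_n))^{-1}\to(1+T(b))^{-1}$ strongly. Strong convergence is uniform on compact subsets of $L^p$. The set $\{S_p^rg:|r|\leq M\}$ is compact, because $S_p^rg$ is the translate of $S_p^0g$ by $r$ in time. As $L^{-\nu}:L^p\to C_\infty$ is bounded, $v_n(t,x)$ converges uniformly in $x\in\mathbb R^d$, $t\geq r$ and $|r|\leq M$.

The $U_n^{t,r}$ are contractions, so this convergence extends to all $g\in C_\infty(\mathbb R^d)$, and it preserves the properties of a Feller evolution family. This proves (\textit{i}). Letting $n\to\infty$ in \eqref{v_n} and using $(1+Q_pR_p)^{-1}Q_p=Q_p(1+R_pQ_p)^{-1}$, we obtain \eqref{v_repr} for $g\in C_c^\infty(\mathbb R^d)$. Such $g$ are dense in $W^{1,p}(\mathbb R^d)$, which embeds continuously into $C_\infty(\mathbb R^d)$ because $p>d$. This gives (\textit{ii}). The same embedding and the contractivity of $U^{t,r}$ give (\textit{iii}). \hfill\qed

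\appendix

\section{Heat kernel bounds}
\label{app}

For $z=(t,x)$ with $t>0$, the following estimates hold with $C=C(d,\alpha)$:
\begin{equation}
\label{heat}
C^{-1}t\,|z|_\alpha^{-d-\alpha}\leq H_t(x)\leq Ct\,|z|_\alpha^{-d-\alpha},\qquad|\nabla H_t(x)|\leq Ct\,|x|\,|z|_\alpha^{-d-\alpha-2}.
\end{equation}
The two-sided bound goes back to Blumenthal and Getoor \cite{BG}. For both estimates see Bogdan and Jakubowski \cite{BJ}.

\smallskip

1.~The upper bound gives $k_\gamma(z)\leq Ct^\gamma|z|_\alpha^{-d-\alpha}$. Since $t\leq|z|_\alpha^\alpha$, this implies \eqref{k1}.

2.~Since $|x|\,|z|_\alpha^{-2}\leq t^{-1/\alpha}$, we have $|\nabla H_t|\leq Ct^{-1/\alpha}H_t$. This implies \eqref{k2}.

3.~By scaling, $\|H_t\|_{L^{p'}(\mathbb R^d)}=Ct^{-\frac{d}{\alpha p}}$. Hence
$$
\|k_\gamma\|_{p'}^{p'}=C\int_0^\infty t^{(\gamma-1-\frac{d}{\alpha p})p'}e^{-\lambda p't}\,dt,
$$
which is finite for $\gamma>\frac{d+\alpha}{\alpha p}$. This is \eqref{k3}.

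\end{document}
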